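\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{dfn}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Regular subgraphs of optimal order under spectral radius constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\bf ABSTRACT}
\end{center}

Xu, Gao and Chang proved that an $n$-vertex graph with spectral radius $\lambda\geq cn^{1/2+\eps}$ has an almost regular subgraph with $m\geq n^{(2\eps^2+\eps)/24}$ vertices and $\Omega(m^{3/2+\eps})$ edges. We show that for $0<\eps<\frac12$ and any fixed $\delta>0$, the subgraph can be taken to be regular, with $m\geq(2-\delta)c^2n^{2\eps}$. The exponent $2\eps$ and the constant $2$ are both optimal, and we determine the asymptotic trade-off between the order and the degree of the subgraph. The main tool is a sharp bound on $\lambda$ in terms of the densities of regular subgraphs. Up to constant factors, the result extends to all values of $\lambda$: every graph with maximum degree $\Delta\geq1$ has an $m$-vertex regular subgraph whose degree is both $\Omega(\lambda^2/\Delta)$ and $\Omega_\eps(\lambda(m/n)^{1/2+\eps})$. We also answer a question of Xu, Gao and Chang about the case $\lambda\geq\sqrt n\log n$, and show that the spectral radius needed to force an $r$-regular subgraph is $\Theta(\sqrt{rn})$.

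\section{Introduction}

Throughout, graphs are finite and simple, and $\log$ is the natural logarithm. We write $\lambda(G)$ for the largest eigenvalue of the adjacency matrix $A(G)$, and $d(G)$ and $\Delta(G)$ for the average and the maximum degree. A graph is \emph{$K$-almost regular} if no degree exceeds $K$ times the smallest degree.

The regularization theorem of Erd\H{o}s and Simonovits \cite{ES} finds, in a graph with $n^{1+\eps}$ edges, an almost regular subgraph with $m=n^{\Omega(1)}$ vertices and $\Omega(m^{1+\eps})$ edges. Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM} made the subgraph regular, and Jiang and Longbrake \cite{JL} obtained an almost regular one of average degree $\Omega(d(G)/\log n)$. The spectral version is due to Xu, Gao and Chang.

\begin{theorem}[Xu, Gao and Chang \cite{XGC}]\label{thm:XGC}
For $0<\eps\leq\frac12$ and $c>0$ there are $K,c'>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\lambda(G)\geq cn^{1/2+\eps}$ has a $K$-almost regular subgraph with $m\geq n^{(2\eps^2+\eps)/24}$ vertices and at least $c'm^{3/2+\eps}$ edges.
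\end{theorem}

Combined with \cite{CJMM}, this gives a regular subgraph whose order is some small power of $n$. The closest later work known to us is that of Cai, Zeng and Zhang \cite{CZZ}. For $1<p\leq2$, they determined asymptotically the largest spectral radius of a graph in which every $m$-vertex subgraph has at most $Dm^p$ edges. It has order $D\sqrt n$, $D\sqrt{n\log n}$ or $Dn^{p-1}$ according as $p<\frac32$, $p=\frac32$ or $p>\frac32$. Their theorem yields a dense subgraph, but does not address its order or its regularity.

To control both, we keep track of regular subgraphs of all sizes at once.

\begin{dfn}
For integers $t\geq r\geq1$, a \emph{$(t,r)$-graph} is an $r$-regular bipartite graph with $t$ vertices in each part. For $k\geq1$, let $\rho_k(G)$ be the largest value of $r/t$ such that $G$ contains a $(t,r)$-graph and $t\geq k$. If there is no such subgraph, put $\rho_k(G)=0$.
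\end{dfn}

\begin{theorem}\label{thm:ineq}
Let $G$ be an $n$-vertex graph, and let $\|\rho\|^2=\sum_{k\geq1}\rho_k(G)^2$.
\begin{enumerate}
\item[(i)] $\lambda(G)\leq C\sqrt n\,\|\rho\|$, where $C$ is an absolute constant.
\item[(ii)] For every $\delta>0$ we have $\lambda(G)\leq(1+\delta)\sqrt n\,\|\rho\|+C_\delta\,d(G)$, where $C_\delta$ depends only on $\delta$.
\end{enumerate}
\end{theorem}

From part (ii) we deduce our main result, the sharp form of Theorem \ref{thm:XGC}.

\begin{theorem}\label{thm:main}
Let $0<\eps<\frac12$, $c>0$, $\frac12\leq\alpha<1$ and $\beta>0$ be constants, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $\beta<\sqrt{\alpha(1-\alpha)}$, then every $n$-vertex graph $G$ with $\lambda(G)\geq cn^{1/2+\eps}$ has an $r$-regular bipartite subgraph on $m$ vertices with
\[
m\geq2\alpha c^2n^{2\eps},\qquad r\geq\beta c^2n^{2\eps},\qquad r\geq\kappa c\sqrt\eps\;m^{1/2+\eps},
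\]
where $\kappa>0$ depends only on $\alpha$ and $\beta$.
\item[(ii)] If $\beta>\sqrt{\alpha(1-\alpha)}$, then there is an $n$-vertex graph $G$ with $\lambda(G)\geq cn^{1/2+\eps}$ in which no regular subgraph satisfies the first two of these inequalities.
\end{enumerate}
\end{theorem}

\noindent\textbf{Construction:} The graph $K_{s,n-s}$ has spectral radius $\sqrt{s(n-s)}$, which is at least $cn^{1/2+\eps}$ for a suitable $s=(1+o(1))c^2n^{2\eps}$. A $K$-almost regular subgraph of it with at least one edge has at most $(K+1)s$ vertices. Thus the exponent $2\eps$ is optimal for every fixed $K$, and the constant $2$, approached as $\alpha\to1$, is optimal for regular subgraphs. Since $\|\rho\|^2=s$ here, the leading constant $1$ in Theorem \ref{thm:ineq}(ii) is also optimal.

\medskip
Stars show that $\lambda(G)\leq\sqrt n$ by itself forces no dense subgraph. The next theorem makes no assumption on $\lambda(G)$. It shows that only a large maximum degree can prevent a regular subgraph of large degree.

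\begin{theorem}\label{thm:all}
There are constants $c_0>0$ and, for each $\eps>0$, $c_\eps>0$ with the following property. Every $n$-vertex graph $G$ with at least one edge has an $r$-regular bipartite subgraph on $m$ vertices such that
\[
r\geq c_0\frac{\lambda(G)^2}{\Delta(G)}\qquad\text{and}\qquad r\geq c_\eps\lambda(G)\Big(\frac mn\Big)^{1/2+\eps}\quad\text{for all }\eps>0.
\]
\end{theorem}

As $m>r$ and $\Delta(G)<n$, this contains Theorem \ref{thm:main}(i) up to constant factors, now including $\eps=\frac12$. Complete bipartite graphs show that the first bound is tight up to $c_0$. A bound of Hayes \cite{Hayes} gives a subgraph of \emph{average} degree $\Omega(\lambda^2/\Delta)$, but passing from average degree to a regular subgraph can cost a logarithmic factor \cite{CJMM}.

Problem 3.1 of \cite{XGC} asks whether $\lambda(G)\geq\sqrt n\log n$ forces a large almost regular subgraph with $m$ vertices and average degree $\Omega(\sqrt m\log m)$. (The problem is printed with ``edges'' for average degree; we follow the reading that matches Theorem \ref{thm:XGC}.) The case $b=1$ of the next theorem shows that the answer is no, and that the best degree one can guarantee for a regular subgraph is $(1+o(1))\sqrt{m\log m}$. The loss of a square root of a logarithm is the phenomenon found in \cite{CZZ} at $p=\frac32$.

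\begin{theorem}\label{thm:log}
Let $b,c>0$ be constants, let $f(m)=\sqrt m(\log m)^{b-1/2}$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $c<\sqrt b$, then every $n$-vertex graph $G$ with $\lambda(G)\geq\sqrt n(\log n)^b$ has a regular subgraph with $m\geq(1-c^2/b)(\log n)^{2b}$ vertices and degree at least $cf(m)$.
\item[(ii)] If $c>\sqrt b$, then there is an $n$-vertex graph $G$ with $\lambda(G)\geq\sqrt n(\log n)^b$ such that, for all $m\geq m_0(b,c)$, every $m$-vertex subgraph has average degree $O_{b,c}(f(m))$, and every regular one has degree less than $cf(m)$.
\end{enumerate}
\end{theorem}

In particular, one cannot take $\eps=0$ in Theorem \ref{thm:all}.

We turn to a spectral Tur\'an-type application. Let $ex(n,\mathcal H)$ and $spex(n,\mathcal H)$ be the largest number of edges and the largest spectral radius of an $n$-vertex graph with no subgraph in $\mathcal H$. Let $\mathcal R_r$ be the family of all $r$-regular graphs. The Erd\H{o}s--Sauer problem asks for $ex(n,\mathcal R_r)$. Its order is $n\log\log n$ for fixed $r\geq3$ \cite{PRS,JS}, and $rn\log(n/r)$ for $\log n\leq r\leq n/100$ \cite{CJMM}. In the spectral version the logarithms disappear, and the transition at $r\approx\log n$ affects only the leading constant.

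\begin{theorem}\label{thm:sauer}
Uniformly for $2\leq r\leq n/2$, we have $spex(n,\mathcal R_r)=\Theta(\sqrt{rn})$. Moreover, as $n\to\infty$,
\[
spex(n,\mathcal R_r)=\begin{cases}(1+o(1))\sqrt{(r-1)n}&\text{if }2\leq r=o(\log n),\\[2pt](1+o(1))\sqrt{2rn}&\text{if }r/\log n\to\infty\text{ and }r=o(n).\end{cases}
\]
\end{theorem}

Section 2 collects the tools and then proves Theorems \ref{thm:ineq}--\ref{thm:sauer} in this order. Section 3 contains a further consequence and the questions that remain open.

\section{Proofs of main results}

For vertex sets $S,T$, not necessarily disjoint, let $e(S,T)=\sum_{u\in S,v\in T}A_{uv}$, where $A=A(G)$. The symbol $\|\cdot\|$ denotes the $\ell^2$-norm. We abbreviate $\rho_k=\rho_k(G)$ and put $R(k)=\rho_1+\dots+\rho_k$. The sequence $\rho$ is non-increasing and vanishes for $k>n/2$. If $G$ has an edge, then $\rho_1=1$. By K\H{o}nig's theorem, a $(t,r)$-graph contains a $(t,r')$-graph for each $1\leq r'\leq r$.

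We let $\x$ be a non-negative unit eigenvector for $\lambda=\lambda(G)$, and label the vertices $1,\dots,n$ so that $\x_1\geq\dots\geq\x_n$. Then $\x_k\leq k^{-1/2}$. For a vertex set $U$, the vector $\x_U$ agrees with $\x$ on $U$ and is zero elsewhere.

We use three standard facts.
\begin{enumerate}
\item[(F1)] A bipartite graph with parts $S,T$ of size $t$ has a spanning $r$-regular subgraph if and only if $e(X,Y)\geq r(|X|+|Y|-t)$ for all $X\subseteq S$ and $Y\subseteq T$. This is the max-flow min-cut theorem; see \cite[Theorem 2.9]{FFJ}.
\item[(F2)] (Hardy's inequality \cite{HLP}.) The operator $(\mathsf Ha)_k=(a_1+\dots+a_k)/k$ has norm at most $2$ on $\ell^2$.
\item[(F3)] (Contraction principle \cite{LT}, \cite[Lemma 26.9]{SB}.) If $Z\subseteq\mathbb R^k$ is finite, $\varphi$ is $1$-Lipschitz and $s_1,\dots,s_k$ are independent uniform signs, then $\E\max_{z\in Z}\sum_is_i\varphi(z_i)\leq\E\max_{z\in Z}\sum_is_iz_i$.
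\end{enumerate}
The only deep result we need is the following.

\begin{theorem}[{\cite[Theorems 1.13 and 2.1]{CJMM}}]\label{thm:CJMM}
Let $K\geq1$ and $d>0$.
\begin{enumerate}
\item[(a)] There is $c(K)>0$ such that every graph with average degree $d$ and maximum degree at most $Kd$ has an $r$-regular subgraph for each positive integer $r\leq c(K)d$.
\item[(b)] Every graph with all degrees in $[d,Kd]$ has a subgraph with average degree $d'\geq c_1d/K^3$ and maximum degree at most $d'+10^8$, where $c_1>0$ is absolute.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:reg}
There is an absolute $c_2>0$ such that every bipartite graph $F$ with $\Delta(F)\leq D$ and $d(F)\geq\theta D>0$ has an $r$-regular subgraph with $r=\lceil c_2\theta^4D\rceil$.
\end{lemma}
\begin{proof}
Pass to a subgraph of minimum degree at least $\theta D/2$ and apply (b), obtaining $d'\geq c_1\theta^4D/16$. If $d'\geq1$, apply (a) with $K=10^8+1$. If $d'<1$, or if (a) allows no positive $r$, take a single edge. In each case the degree is $\Omega(\theta^4D)$, and K\H{o}nig's theorem lowers it to the stated value.
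\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}.}

We may assume that $G$ has an edge. The first lemma uses the nested matchings of Pyber \cite{Pyber}, grouped by size as in \cite{JL}, and a layer-cake summation as in \cite{CZZ}.

\begin{lemma}\label{lem:crude}
There is an absolute constant $C_1\geq1$ such that
\begin{equation}\label{eq:crude}
e(S,T)\leq C_1R(|S|)\,|T|\qquad\text{whenever }1\leq|S|\leq|T|.
\end{equation}
Moreover, if $\z$ is a non-negative vector whose entries, in non-increasing order, are $z_1,\dots,z_n$, then
\begin{equation}\label{eq:vector}
\z^{\intercal}A\z\leq2C_1\Big(\sum_kz_k\Big)\Big(\sum_k\rho_kz_k\Big).
\end{equation}
\end{lemma}
\begin{proof}
We first show that a subgraph $F$ with at most $2k$ vertices and at least one edge has $d(F)=O(R(k))$. Take a bipartite subgraph of $F$ with minimum degree at least $D=\lceil d(F)/4\rceil$ and parts $A_0,B_0$, where $|A_0|\leq|B_0|$. For $i=1,\dots,D$, choose a minimal non-empty $B_i\subseteq B_{i-1}$ with $|N(B_i)|\leq|B_i|$ in the current graph, and put $A_i=N(B_i)\subseteq A_{i-1}$. Every vertex of $B_i$ still has a neighbour. Hence minimality and Hall's theorem give a perfect matching $M_i$ between $A_i$ and $B_i$. Delete its edges and continue. The matchings $M_i$ are edge-disjoint, have nested vertex sets, and satisfy $|M_i|\leq k$.

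Let $D_j$ be the number of $i$ with $2^j\leq|M_i|<2^{j+1}$, and suppose that $D_j>0$. The union of these matchings has fewer than $2^{j+1}$ vertices in each part, at least $2^jD_j$ edges, and maximum degree at most $D_j$. After deleting fewer than $2^{j-2}$ vertices from each part, its average degree is still at least $D_j/4$. By Lemma \ref{lem:reg}, we can therefore greedily collect vertex-disjoint regular subgraphs of degree $r=\lceil c_2D_j/256\rceil$ until they form a $(t,r)$-graph with $2^{j-2}\leq t<2^{j+1}$. Thus $D_j=O(2^j\rho_{\lceil2^{j-2}\rceil})$. Summing over $j$ with $2^j\leq k$, and using that $\rho$ is non-increasing, we get $D=O(R(k))$.

Now let $|S|=k\leq|T|$, and let $T'$ consist of $k$ vertices of $T$ with the most neighbours in $S$. Then $e(S,T)/|T|\leq e(S,T')/k\leq2d(G[S\cup T'])$, which proves (\ref{eq:crude}).

Finally, write $\z=\sum_k(z_k-z_{k+1})\mathbf 1_{S_k}$, where $|S_k|=k$ and $z_{n+1}=0$. By (\ref{eq:crude}),
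\[
\z^{\intercal}A\z\leq2C_1\sum_{k\leq l}(z_k-z_{k+1})(z_l-z_{l+1})R(k)\,l.
\]
Dropping the condition $k\leq l$ and summing by parts gives (\ref{eq:vector}).
\end{proof}

Part (i) follows from (\ref{eq:vector}) with $\z=\x$ and the Cauchy--Schwarz inequality, with $C=2C_1$. We also record that (\ref{eq:crude}) gives
\begin{equation}\label{eq:avg}
d(G)\leq C_1R(n).
\end{equation}

For part (ii) we must remove the constant $C_1$ when $S$ is small, so we can no longer afford Theorem \ref{thm:CJMM} for finding regular subgraphs. The next lemma finds them with almost no loss, and needs no upper bound on the degrees.

\begin{lemma}\label{lem:factor}
Let $0<\eta<\frac12$ and $p>0$. Let $F$ be a bipartite graph with parts $S,T$ of size $k$ such that
\[
e(X,Y)\geq p|X||Y|-\tfrac14\eta^2pk^2\qquad\text{for all }X\subseteq S,\ Y\subseteq T.
\]
Then for every integer $1\leq r\leq(1-2\eta)pk$, the graph $F$ contains a $(t,r)$-graph with $t\geq(1-\eta)k$.
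\end{lemma}
\begin{proof}
Consider sets $S'\subseteq S$, $T'\subseteq T$, $X^*\subseteq S\setminus S'$ and $Y^*\subseteq T\setminus T'$ satisfying
\[
|S'|=|T'|=t\geq(1-\eta)k,\qquad|X^*|+|Y^*|=k-t,\qquad e(X^*,T')\leq r|X^*|,\qquad e(S',Y^*)\leq r|Y^*|.
\]
Such sets exist with $t=k$. Choose them with $t$ as small as possible, and note that $t-r/p\geq\eta k$. The hypothesis for $(X^*,T')$ gives $|X^*|(t-r/p)\leq\eta^2k^2/4$, so $|X^*|\leq\eta k/4$. The same holds for $Y^*$, and hence $t\geq(1-\eta/2)k$.

Suppose that $F[S'\cup T']$ has no spanning $r$-regular subgraph. By (F1), there are $X\subseteq S'$ and $Y\subseteq T'$ with
\[
e(X,Y)<r(|X|+|Y|-t)\leq r|X||Y|/t.
\]
In particular $|X|+|Y|>t$, so $X\neq\emptyset$, and by symmetry we may assume that $|Y|>t/2$. The hypothesis for $(X,Y)$ gives $|X|(|Y|/t)(t-r/p)<\eta^2k^2/4$, so $|X|<\eta k/2$.

Move $X$ from $S'$ to $X^*$. Delete from $T'$ a set of $|X|$ vertices containing $T'\setminus Y$, which is possible because $t-|Y|<|X|$. Since $e(X,Y)<r|X|$ and $t-|X|\geq(1-\eta)k$, the new sets satisfy all the conditions. This contradicts the minimality of $t$.
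\end{proof}

To apply Lemma \ref{lem:factor} to an unbalanced pair, we sample the larger side.

\begin{lemma}\label{lem:sample}
Let $S,T\subseteq V(G)$ with $|S|=k\geq1$ and $|T|\geq4k$. Let $D=e(S,T)/|T|$ and $0<p\leq D/k$. Suppose that $e(X,Y)\geq p|X||Y|-\xi|T|$ for all $X\subseteq S$ and $Y\subseteq T$. Then there is $T'\subseteq T\setminus S$ with $|T'|=k$ such that
\[
e(X,Y)\geq p|X||Y|-k\big(2\xi+\sqrt{3D}\big)\qquad\text{for all }X\subseteq S,\ Y\subseteq T'.
\]
\end{lemma}
\begin{proof}
Take $k$ disjoint subsets of $T\setminus S$, each of size at least $|T|/(2k)$. Choose $v_i$ uniformly from the $i$th subset, independently, and let $T'=\{v_1,\dots,v_k\}$. Put $f_X(v)=(p|X|-e(X,\{v\}))_+$, where $y_+=\max\{y,0\}$. The hypothesis says that $\sum_{v\in T}f_X(v)\leq\xi|T|$, so $\E\sum_if_X(v_i)\leq2\xi k$ for every $X$.

Let $s_1,\dots,s_k$ be independent uniform signs. By symmetrization with an independent copy of $(v_i)$, and then by (F3),
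\begin{align*}
\E\max_X\sum_i\big(f_X(v_i)-\E f_X(v_i)\big)&\leq2\,\E\max_X\sum_is_if_X(v_i)\leq2\,\E\max_X\sum_{u\in X}\sum_is_i(p-A_{uv_i})\\
&=\sum_{u\in S}\E\Big|\sum_is_i(p-A_{uv_i})\Big|\leq\Big(k\sum_{u\in S}\sum_i\E(p-A_{uv_i})^2\Big)^{1/2}.
\end{align*}
The equality holds because the maximum over $X$ is a sum of positive parts of symmetric random variables. The last double sum is at most $p^2k^2+2kD\leq3kD$, as $pk\leq D\leq k$. So some choice of $T'$ has $\sum_if_X(v_i)\leq k(2\xi+\sqrt{3D})$ for all $X$, and this is the assertion.
\end{proof}

We now prove part (ii). Fix $0<\eta\leq\frac1{10}$, and put
\[
\tau=\eta^3/64,\qquad D_0=192\eta^{-6},\qquad k_0=\lceil e^{D_0/\eta}\rceil,\qquad L=k_02^{k_0}/\tau,\qquad\gamma=C_1^{-1/\tau}/L.
\]
Let $\tilde\rho_k=\rho_{\lceil(1-\eta)k\rceil}$. At most $l/(1-\eta)$ indices $k$ satisfy $\lceil(1-\eta)k\rceil\leq l$, so summation by parts gives $\|\tilde\rho\|^2\leq\|\rho\|^2/(1-\eta)$. Define
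\[
\sigma=\frac1{1-3\eta}\sum_{i\geq0}(\eta\mathsf H)^i\tilde\rho\qquad\text{and}\qquad P(k)=\sigma_1+\dots+\sigma_k,\quad P(0)=0.
\]
By (F2), the series converges and $\|\sigma\|\leq(1+O(\eta))\|\rho\|$. The operator $\mathsf H$ preserves non-negative non-increasing sequences, so $\sigma$ is such a sequence. Furthermore,
\begin{equation}\label{eq:sigma}
\sigma_k=\frac{\tilde\rho_k}{1-3\eta}+\eta\frac{P(k)}k.
\end{equation}
Since $\tilde\rho_k\geq\rho_k$ and $R(k)\geq1$, we have $P(k)\geq R(k)+3\eta$. Then (\ref{eq:sigma}) gives $\sigma_k\geq\eta/k$, and so $P(k)\geq\eta\log k$.

\begin{claim}\label{cl:key}
If $1\leq|S|\leq\min\{|T|,\gamma n\}$, then $e(S,T)\leq P(|S|)\,|T|^{1-\tau}n^\tau$.
\end{claim}
\begin{proof}
Suppose not. Among the pairs $(S,T)$ with $1\leq|S|\leq\min\{|T|,\gamma n\}$, choose one maximizing the ratio $\mu>1$ of the left side to the right side. (Extremal choices of this kind are a familiar way to find pairs without sparse spots; compare \cite{PRR}.) Put
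\[
k=|S|,\qquad\nu=\mu(n/|T|)^\tau>1,\qquad D=e(S,T)/|T|=\nu P(k).
\]
By (\ref{eq:crude}) we have $\nu\leq C_1$. Hence $|T|\geq C_1^{-1/\tau}n\geq Lk$.

\textbf{Case 1:} $D<D_0$.

Then $\eta\log k<D_0$, so $k\leq k_0$. Let $s\geq0$ be the largest integer such that at least $k2^k$ vertices of $T$ have $s$ or more neighbours in $S$. Some $k$ of these vertices have the same neighbourhood in $S$. Thus $G$ contains $K_{s,s}$, and $R(k)\geq s$. It follows that
\[
D\leq s+k^22^k/|T|\leq R(k)+\tau<P(k),
\]
contradicting $\nu>1$.

\textbf{Case 2:} $D\geq D_0$.

Let $S'\subseteq S$ and $Y\subseteq T$. Enlarge $Y$ to a set $Y'\subseteq T$ of size $\max\{|Y|,k\}$. By the maximality of $\mu$, the weighted AM--GM inequality and $k\leq\tau|T|$,
\[
e(S',Y)\leq\nu P(|S'|)\,|Y'|^{1-\tau}|T|^\tau\leq\nu P(|S'|)\,|Y|+2\tau D|T|.
\]
Put $p=\nu\sigma_k$. For all $X\subseteq S$ and $Y\subseteq T$, two applications of this bound give
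\begin{align*}
e(X,Y)&=e(S,T)-e(S,T\setminus Y)-e(S\setminus X,Y)\\
&\geq\nu\big(P(k)-P(k-|X|)\big)|Y|-4\tau D|T|\geq p|X||Y|-4\tau D|T|.
\end{align*}
By (\ref{eq:sigma}) and the monotonicity of $\sigma$, we have $\eta D\leq pk\leq D$. Apply Lemma \ref{lem:sample} with $\xi=4\tau D$. As $D\geq D_0$, its error term satisfies
\[
k\big(8\tau D+\sqrt{3D}\big)\leq\tfrac14\eta^3kD\leq\tfrac14\eta^2pk^2.
\]
Also $\eta pk\geq\eta^2D\geq1$, so $r=\lceil(1-3\eta)pk\rceil\leq(1-2\eta)pk$. Lemma \ref{lem:factor} now gives a $(t,r)$-graph in $G$ with $(1-\eta)k\leq t\leq k$. Therefore
\[
\tilde\rho_k\geq r/k\geq(1-3\eta)p>(1-3\eta)\sigma_k,
\]
contradicting (\ref{eq:sigma}).
\end{proof}

Let $u=\lfloor\gamma n\rfloor$, $U=\{1,\dots,u\}$ and $W=V(G)\setminus U$. Then
\begin{equation}\label{eq:split}
\lambda=\x_U^{\intercal}A\x_U+2\x_U^{\intercal}A\x_W+\x_W^{\intercal}A\x_W.
\end{equation}
By part (i) for $G[U]$, the first term is at most $C\sqrt{\gamma n}\,\|\rho\|$. Every entry of $\x_W$ is at most $(\gamma n)^{-1/2}$, so the last term is at most $d(G)/\gamma$.

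For the middle term, let $1\leq k\leq u$ and $1\leq l\leq n-u$. Claim \ref{cl:key} with $T=\{1,\dots,u+l\}$ gives
\[
e(\{1,\dots,k\},\{u+1,\dots,u+l\})\leq P(k)\,n^\tau(u^{1-\tau}+l^{1-\tau}).
\]
Write $\x_U$ and $\x_W$ as non-negative combinations of the indicator vectors of these sets, and sum by parts. This yields
\begin{align*}
\x_U^{\intercal}A\x_W&\leq\Big(\sum_{k\leq u}\sigma_k\x_k\Big)\,n^\tau\Big(u^{1-\tau}\x_{u+1}+\sum_{l\leq n-u}\big(l^{1-\tau}-(l-1)^{1-\tau}\big)\x_{u+l}\Big)\\
&\leq\|\sigma\|\,\|\x_U\|\,\sqrt n\,\Big(\gamma^{1/2-\tau}+\frac{\|\x_W\|}{\sqrt{1-2\tau}}\Big),
\end{align*}
where we used $\sum_{l\leq n}(l^{1-\tau}-(l-1)^{1-\tau})^2\leq\int_0^ny^{-2\tau}\,dy$. Finally, $2\|\x_U\|\|\x_W\|\leq1$ and $\gamma\leq\tau$. Hence
\[
\lambda\leq(1+O(\eta))\sqrt n\,\|\rho\|+d(G)/\gamma,
\]
with an absolute implied constant. Choosing $\eta$ small in terms of $\delta$ completes the proof. \qed

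\subsection{Proof of Theorem \ref{thm:main}.}

Put $s=c^2n^{2\eps}$, so that $cn^{1/2+\eps}=\sqrt{ns}$. Note that $s\log n=o(\sqrt{ns})$.

For part (i), let $c'=\kappa c\sqrt\eps$ and suppose that $G$ has no subgraph as required. Then every $(t,r)$-graph in $G$ with $t\geq\alpha s$ has $r<\beta s+c'(2t)^{1/2+\eps}$. Hence
\[
\rho_k\leq1\quad(k<\alpha s),\qquad\qquad\rho_k\leq\frac{\beta s}k+2c'k^{\eps-1/2}\quad(\alpha s\leq k\leq n).
\]
The triangle inequality in $\ell^2$ and (\ref{eq:avg}) give
\[
\|\rho\|\leq\big(\sqrt{\alpha+\beta^2/\alpha}+\sqrt2\kappa+o(1)\big)\sqrt s,\qquad d(G)\leq(4C_1\kappa+o(1))\sqrt{ns}.
\]
Our assumption on $\beta$ says that $\alpha+\beta^2/\alpha<1$. Choose first $\delta$ and then $\kappa$ small in terms of $\alpha$ and $\beta$. Theorem \ref{thm:ineq}(ii) then gives $\lambda(G)<\sqrt{ns}$, a contradiction.

Part (ii), like our later lower bounds, uses a random graph with many degree scales, in the spirit of Pyber, R\"odl and Szemer\'edi \cite{PRS}.

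\begin{lemma}\label{lem:random}
Fix $0<\delta<\frac12$. Let $a=o(n)$ and $1\geq p_1\geq\dots\geq p_a\geq0$, with $n\|p\|^2\to\infty$. Let $B$ be a set of $n-a$ further vertices. Form a bipartite graph $G$ by joining $k\in\{1,\dots,a\}$ to each vertex of $B$ independently with probability $p_k$. With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(a)] $\lambda(G)\geq(1-o(1))\sqrt n\,\|p\|$.
\item[(b)] $e(X,Y)\leq(1+\delta)|Y|\sum_{k\in X}p_k+O_\delta((|X|+|Y|)\log n)$ for all $X\subseteq\{1,\dots,a\}$ and $Y\subseteq B$.
\item[(c)] Every $(t,r)$-graph in $G$ satisfies $r\leq(1+\delta)\,t\,p_{\lceil(1-\delta)t\rceil}+O_\delta(\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Testing the biadjacency matrix against $p$ and the all-ones vector gives
\[
\lambda(G)\geq\frac{\sum_kp_k\deg(k)}{\|p\|\sqrt{n-a}}.
\]
The numerator has mean $(n-a)\|p\|^2$, and its variance is at most its mean. So (a) follows from Chebyshev's inequality.

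For $Z=e(X,Y)$ we have $\E(1+\delta)^Z\leq e^{\delta\E Z}$, and hence $\mathbb P(Z\geq(1+\delta)\E Z+w)\leq(1+\delta)^{-w}$. Choose $w$ so that the right side equals $n^{-2(|X|+|Y|)}$. A union bound over non-empty $X$ and $Y$ gives (b).

For (c), let $Y$ be the set of vertices of the $(t,r)$-graph in $B$. Let $X$ be the set of its other vertices whose labels are at least $(1-\delta)t$. Then $|X|\geq\delta t$ and $e(X,Y)\geq r|X|$. Apply (b) and divide by $|X|$.
\end{proof}

Now let $\beta>\sqrt{\alpha(1-\alpha)}$. Define $\varphi(y)=1$ for $0\leq y\leq\alpha$, and $\varphi(y)=\min\{1,\beta/y\}$ for $y>\alpha$. The integral $I=\int_0^\infty\varphi^2$ equals $\alpha+\beta^2/\alpha$ if $\beta\leq\alpha$, and $2\beta$ otherwise. In both cases $I>1$, so we may fix $\delta>0$ with $(1-2\delta)I>1$. Apply Lemma \ref{lem:random} with
\[
a=\lceil s\log n\rceil,\qquad p_k=\varphi\Big(\frac k{(1-2\delta)s}\Big).
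\]
Then $\|p\|^2=((1-2\delta)I+o(1))s$, so $\lambda(G)\geq\sqrt{ns}$. Since $G$ is bipartite, each regular subgraph of positive degree is a $(t,r)$-graph. If $t\geq\alpha s$, then (c) gives
\[
r\leq\frac{(1+\delta)(1-2\delta)}{1-\delta}\beta s+O(\log n)<\beta s.
\]
This proves part (ii). \qed

\subsection{Proof of Theorem \ref{thm:all}.}

A random bipartition keeps half of $\x^{\intercal}A\x$ in expectation, so we may assume that $G$ is bipartite. Write $\Delta=\Delta(G)$. If $\lambda^2<8\Delta$, then a single edge is a suitable subgraph. Assume therefore that $\lambda^2\geq8\Delta$.

For $i\geq0$, let $L_i=\{v:2^{-i-1}<\x_v\leq2^{-i}\}$. For $j\geq0$, let $w_j$ be the sum of $\x_u\x_v$ over the edges joining $L_i$ to $L_{i+j}$ for some $i$. Then $\sum_jw_j=\lambda/2$. Put $J=\lceil\log_2(4\Delta/\lambda)\rceil$. If $u\in L_i$ and $v\in L_{i+j}$ with $j>J$, then $\x_v\leq2^{-J}\x_u$. Hence $\sum_{j>J}w_j\leq2^{-J}\Delta\leq\lambda/4$.

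Let $h_j=1+\min\{j,J-j\}$. Since $\sum_{j=0}^Jh_j^{-2}<4$, there is $j\leq J$ with $w_j\geq\theta\lambda$, where $\theta=1/(16h_j^2)$. Fix this $j$ and put $Q=2^j$. Note that $\lambda/Q\geq\lambda^2/(8\Delta)\geq1$. We have
\[
\sum_i4^{-i}e(L_i,L_{i+j})\geq\theta\lambda Q\qquad\text{and}\qquad\sum_i4^{-i}\big(|L_i|+Q^{-2}|L_{i+j}|\big)\leq8.
\]
So for some $i$, the sets $S=L_i$ and $T=L_{i+j}$ satisfy
\begin{equation}\label{eq:level}
e(S,T)\geq\tfrac18\theta\lambda Q\big(|S|+Q^{-2}|T|\big)>0.
\end{equation}
By the eigenvalue equation, each vertex of $S$ has at most $2\lambda Q$ neighbours in $T$, and each vertex of $T$ has at most $2\lambda/Q$ neighbours in $S$. The latter bound and (\ref{eq:level}) give $|S|\leq16n/(\theta Q^2)$.

\begin{claim}
There is a subgraph $F$, all of whose edges meet $S$, with $d(F)\geq\theta\lambda/(8Q)$ and $\Delta(F)\leq5\lambda/Q$.
\end{claim}
\begin{proof}
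If $j=0$, take $F=G[S]$. Otherwise $S$ and $T$ are disjoint. Form $T'$ by keeping each vertex of $T$ independently with probability $Q^{-2}$. Let $F$ be the graph on $S\cup T'$ consisting of the edges between $S$ and $T'$, except those at vertices of $S$ with more than $4\lambda/Q+1$ neighbours in $T'$. Then $\Delta(F)\leq5\lambda/Q$. By Markov's inequality, each edge between $S$ and $T$ lies in $F$ with probability at least $Q^{-2}/2$. Thus (\ref{eq:level}) gives $\E\,e(F)\geq\frac{\theta\lambda}{16Q}\E|V(F)|$, and some outcome is as required.
\end{proof}

By Lemma \ref{lem:reg}, the graph $F$ has an $r$-regular subgraph on $m$ vertices with
\[
r\geq c_3h_j^{-8}2^{-j}\lambda,\qquad m\leq2|S|\leq512h_j^24^{-j}n,
\]
where $c_3>0$ is absolute. From $h_j\leq1+J-j$ we get $r=\Omega(2^{-J}\lambda)=\Omega(\lambda^2/\Delta)$. From $h_j\leq1+j$ we get
\[
\frac r{\lambda(m/n)^{1/2+\eps}}\geq c_3\,512^{-1/2-\eps}\,\frac{4^{\eps j}}{(1+j)^{9+2\eps}}.
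\]
The right side is bounded below by a positive constant depending only on $\eps$. \qed

\subsection{Proof of Theorem \ref{thm:log}.}

Let $g(t)=f(2t)/t$ for $t\geq1$. This function is positive and eventually decreases to $0$. As $N\to\infty$,
\[
\sum_{k\leq N}g(k)^2=(1/b+o(1))(\log N)^{2b}\qquad\text{and}\qquad\sum_{k\leq N}g(k)=O(f(N)).
\]

Suppose that (i) fails for $G$. Then $\rho_k\leq cg(k)$ for all $k\geq\frac12(1-c^2/b)(\log n)^{2b}$. Hence
\[
\|\rho\|^2\leq\big(\tfrac12(1+c^2/b)+o(1)\big)(\log n)^{2b}.
\]
By (\ref{eq:avg}), we also have $d(G)=O(f(n))=o(\sqrt n(\log n)^b)$. As $c^2<b$, Theorem \ref{thm:ineq}(ii) with a small $\delta$ gives $\lambda(G)<\sqrt n(\log n)^b$, a contradiction.

For (ii), fix $c'\in(\sqrt b,c)$. Choose $\eta,\delta>0$ so small that $c'^2(1-\eta^{2b})>b$ and $(1+\delta)(1-\delta)^{-1/2}c'<c$. Apply Lemma \ref{lem:random} with
\[
a=\lfloor n/\log n\rfloor,\qquad p_k=c'g(\max\{k,n^\eta\}).
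\]
By (a), we have $\lambda(G)\geq\sqrt n(\log n)^b$. For large $n$, every $k$ satisfies $p_k\leq\min\{c'g(k),n^{-\eta/3}\}$.

If $m>n^{\eta/6}$, then $\log n=o(f(m))$. So (b) shows that every $m$-vertex subgraph has average degree $O(f(m))$, and (c) shows that every regular one has degree less than $cf(m)$.

For smaller $m$, let $M=\lceil12/\eta\rceil$. The probability that some set of $m\leq n^{\eta/6}$ vertices spans at least $Mm$ edges is at most
\[
\sum_{1\leq m\leq n^{\eta/6}}n^m\binom{m^2}{Mm}n^{-\eta Mm/3}\leq\sum_{m\geq1}n^{m-\eta Mm/6}=o(1).
\]
So we may assume that all such sets induce average degree less than $2M$. It remains to choose $m_0$ so that $cf(m)>2M$ for $m\geq m_0$. \qed

\subsection{Proof of Theorem \ref{thm:sauer}.}

The graph $K_{r-1,n-r+1}$ gives $spex(n,\mathcal R_r)\geq\sqrt{(r-1)(n-r+1)}$. Now let $G$ have no $r$-regular subgraph. By K\H{o}nig's theorem, $\rho_k\leq\min\{1,r/k\}$. Thus $\|\rho\|^2\leq2r$, and $R(k)\leq r(1+\log(k/r))$ for $k\geq r$. The first assertion follows from Theorem \ref{thm:ineq}(i).

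\textbf{Case 1:} $r=o(\log n)$.

Fix a large integer $M$. Let $U=\{1,\dots,Mr\}$ and $W=V(G)\setminus U$, and consider (\ref{eq:split}). The first term is at most $Mr$. The entries of $\x_W$ are at most $(Mr)^{-1/2}$, so (\ref{eq:vector}) bounds the last term by
\[
2C_1\sqrt n\,\Big(\frac{R(Mr)}{\sqrt{Mr}}+\Big(\sum_{k>Mr}\frac{r^2}{k^2}\Big)^{1/2}\Big)\leq2C_1\frac{2+\log M}{\sqrt M}\sqrt{rn}.
\]
Since $G$ has no $K_{r,r}$, at most $r\binom{Mr}r\leq r(eM)^r=n^{o(1)}$ vertices of $W$ have $r$ or more neighbours in $U$. By the Cauchy--Schwarz inequality, the middle term is at most
\[
2\|\x_U\|\|\x_W\|\sqrt{e(U,W)}\leq\sqrt{(r-1)n+n^{o(1)}}.
\]
Letting $n\to\infty$ and then $M\to\infty$ gives $\lambda(G)\leq(1+o(1))\sqrt{(r-1)n}$.

\textbf{Case 2:} $r/\log n\to\infty$ and $r=o(n)$.

By (\ref{eq:avg}), we have $d(G)=O(r\log(n/r))=o(\sqrt{rn})$. So Theorem \ref{thm:ineq}(ii) gives $\lambda(G)\leq(1+o(1))\sqrt{2rn}$.

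For the lower bound, fix a small $\delta>0$ and apply Lemma \ref{lem:random} with $a=\lceil\sqrt{rn}\rceil$ and $p_k=\min\{1,(1-3\delta)r/k\}$. Then $\|p\|^2=(2(1-3\delta)+o(1))r$. By (c), every regular subgraph has degree at most
\[
\frac{(1+\delta)(1-3\delta)}{1-\delta}r+O(\log n)<r.
\]
Apply (a) and let $\delta\to0$. \qed

\section{Concluding Remark}

For any family $\mathcal H$, the ratio $ex(m,\mathcal H)/\binom m2$ is non-increasing in $m$. Hence an $\mathcal H$-free graph has $\rho_k\leq2\,ex(2k,\mathcal H)/k^2$, and Theorem \ref{thm:ineq}(i) gives
\[
spex(n,\mathcal H)^2=O\Big(n\sum_{k\leq n/2}\frac{ex(2k,\mathcal H)^2}{k^4}\Big).
\]
This recovers the result of \cite{XGC} that $ex(n,\mathcal H)=O(n^{1+\xi})$ implies $spex(n,\mathcal H)=O(n^\xi)$ for $\xi>\frac12$. It also gives $spex(n,\mathcal H)=O(\sqrt n)$ whenever $ex(n,\mathcal H)=O(n^{3/2}(\log n)^{-b})$ for some $b>\frac12$.

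Some leading constants remain undetermined. We have not optimized $\kappa$ in Theorem \ref{thm:main}. For $\eps=\frac12$ we obtain the optimal order only up to a constant factor, and the same is true in Theorem \ref{thm:sauer} when $r=\Theta(\log n)$ or $r=\Theta(n)$.

At $\xi=\frac12$, the implication above fails for infinite families: by \cite{CZZ}, a factor $\sqrt{\log n}$ is lost when one forbids all graphs with $m$ vertices and more than $m^{3/2}$ edges, for every $m$. We could not decide the finite case.

\begin{problem}
If $\mathcal H$ is finite and $ex(n,\mathcal H)=O(n^{3/2})$, must $spex(n,\mathcal H)=O(\sqrt n)$?
\end{problem}

\end{document}
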